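\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[square,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Nor}{Nor}

\title{Dirac Reduction by Stages for\\ Arbitrary Group Extensions and Proper Actions}
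\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gay-Balmaz and Yoshimura derived the equations of nonholonomic systems with advected parameters by reducing, in two stages, a particular Dirac structure on the cotangent bundle of a semidirect product. We prove reduction by stages for every Dirac structure, integrable or not, every proper Lie group action, free or not, and every closed normal subgroup. Each stage may be a quotient, a reduction at a value of a momentum map defined on part of the Lie algebra, or an optimal reduction, which we define for nonintegrable structures. No stages hypothesis and no connectedness assumption is used. A rank condition makes the reduced structures smooth and allows reconstruction. We show that it cannot be omitted in general, and that it is automatic for nonholonomic systems on principal bundles, including those with degenerate Lagrangians and with advected parameters in an arbitrary manifold.
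\end{abstract}

\paragraph{Keywords:} Dirac structures, reduction by stages, nonholonomic systems, singular reduction, optimal momentum map, advected parameters.

\tableofcontents

\section{Introduction}

\paragraph{Dirac structures and symmetry.}
The Dirac structures of \citet{Co1990} describe constrained and degenerate mechanical systems in a single language \citep{YoMa2006}. Those coming from nonholonomic constraints are not integrable. There are two ways to reduce them by a symmetry group. One may divide the Pontryagin bundle by the group, as in \citet{YoMa2007,YoMa2009}. One may also construct a Dirac structure on the orbit space or on a reduced momentum level, under constant rank assumptions, as in \citet{BlvdS2001} and \citet{BuCaGu2007}. Nonfree actions are treated by \citet{BlRa2004} and \citet{JoRaSn2011}. \citet{JoRa2010} extend optimal reduction to integrable Dirac structures, and point out that their construction does not carry over directly to nonintegrable ones. All of these reductions are performed in one step, as is the recent tangent bundle version of \citet{Yo2026}.

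\paragraph{Reduction by stages.}
If the symmetry group $S$ has a closed normal subgroup $N$, one would like to reduce first by $N$ and then by the remaining symmetry. For symplectic manifolds this is done in \citet{MMOPR2007} under a condition called the stages hypothesis. That condition is now known to be automatic. It follows from a lemma of \citet{Pu1978}, see \citet[Lemme 3.6]{Zi2010}, and was established by Mykytyuk and Stepin in 2008, as reported in \citet{BrGaRi2025}. For Poisson manifolds and nonfree actions, \citet{Or2002} proves optimal reduction by stages under additional hypotheses.

In nonholonomic mechanics, successive quotients of the equations of motion are studied by \citet{CoLeMaMa2009} and by \citet{CeDi2014}, who name the Dirac version as a topic for further work. \citet{BaFe2015} reduce in two steps under a vertical symmetry condition, and \citet{GaVa2013} treat central extensions. At the level of Dirac structures, the closest result is that of \citet{GBYo2015}. They take a semidirect product $S=G\,\circledS\,V$ acting on $T^*S$, and a Dirac structure built from a family of constraints $\Delta_G^{a_0}\subset TG$ with $a_0\in V^*$. Their Theorem 6.3 reduces it by $V$ and then by $G$. Their Theorem 6.4 identifies its reduction at the value $a_0$ of the momentum map of $V$.

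\paragraph{Goal of the paper.}
We remove the restrictions of those two theorems on the phase space, the Dirac structure, the group and the action. The results are as follows.
\begin{itemize}
\item Theorem \ref{thm_stages} is the main result. It proves reduction by stages for any proper action preserving a Dirac structure and any closed normal subgroup, for both kinds of reduction recalled above. It makes no rank assumption on the Dirac structure.
\item Theorem \ref{thm_momentum} treats momentum maps defined only on an ideal of the Lie algebra, which is the usual situation with constraints. The ideal may have any position relative to $N$. We construct the second stage momentum map and identify its level sets, including the singular ones.
\item Theorem \ref{thm_optimal} constructs optimal reduction for nonintegrable Dirac structures and proves that it can be done by stages. For proper Poisson actions it needs no further hypothesis.
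\item Theorem \ref{thm_mechanics} shows that the hypotheses of the two preceding theorems hold automatically for two large classes of nonholonomic systems. The examples of \S\ref{sec_sharp} show that they cannot be dropped for general Dirac structures.
\end{itemize}
We work in finite dimensions, so the fluid examples of \citet{GBYo2015} are not covered. For nonfree actions we reduce one isotropy type at a time and do not study how the pieces fit together.

\paragraph{Outline of the paper.}
Section \ref{sec_prelim} collects the background. Section \ref{sec_level} introduces levels, a notion that contains all the reductions above, and proves reduction and reconstruction at a level. Section \ref{sec_stages} proves the three theorems on stages. Section \ref{sec_mech} applies them to nonholonomic systems and recovers the semidirect product case. Section \ref{sec_examples} contains examples.

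\section{Dirac dynamical systems with symmetry}\label{sec_prelim}

Manifolds are finite dimensional, Hausdorff and second countable, and their components may have different dimensions. Submanifolds and Lie subgroups are injectively immersed and always carry their manifold topology.

\subsection{Dirac structures}

For a vector space $W$, we give $W\oplus W^*$ the pairing $\alpha(w)+\beta(v)$ of $(v,\alpha)$ and $(w,\beta)$. A subspace is Lagrangian if it equals its orthogonal. A {\bfi Lagrangian family} $D$ on a manifold $P$ is a choice of Lagrangian subspaces $D(p)\subset T_pP\oplus T_p^*P$. It is a {\bfi Dirac structure} if it is a smooth subbundle; integrability is never assumed. We put $\ker D=\{v\mid (v,0)\in D\}$. For example, a two-form $\Omega$ and a distribution $\cC$ define
\[
D(\Omega,\cC)=\{(v,\alpha)\mid v\in\cC,\ \alpha|_\cC=(\mathbf i_v\Omega)|_\cC\}.
\]
The solutions of the {\bfi Hamilton-Dirac system} of a function $H$ are the smooth curves with $(\dot p,\dd H(p))\in D(p)$.

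We recall the standard linear reduction. Let $D\subset W\oplus W^*$ be Lagrangian, let $U\subset W$ be a subspace, and let $f:U\to\bar W$ be a linear surjection. Then
\begin{equation}\label{linred}
\{(fv,\bar\alpha)\mid v\in U,\ (v,\alpha)\in D,\ \alpha|_U=f^*\bar\alpha\}
\end{equation}
is Lagrangian in $\bar W\oplus\bar W^*$. Indeed, it is the image of $D\cap I^\perp$ in $I^\perp/I$, for the isotropic subspace $I=\ker f\oplus U^\circ$.

\subsection{Proper actions}

\emph{Throughout the paper, a Lie group $S$ acts properly on $P$ and preserves a Lagrangian family $D$ and a function $H$, and $N$ is a closed normal subgroup of $S$.} We write $\cV_S(p)=\fs\cdot p$ for the tangent space to the orbit and $\Nor(K)$ for the normalizer of $K$ in $S$.

The isotropy groups $S_p$ are compact. For a representation $W$ of a compact group $K$, averaging projects $W$ onto the fixed subspace $W^K$. Hence taking fixed vectors is exact, $(W^*)^K=(W^K)^*$, and the fixed part of an invariant Lagrangian subspace is Lagrangian in $W^K\oplus(W^K)^*$.

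We use two consequences of the slice theorem \citep[Chapter 2]{OrRa2004}.
\begin{itemize}
\item[\bf (P1)] The set $P_K=\{p\mid S_p=K\}$ is an embedded submanifold, with $T_pP_K=(T_pP)^K$.
\item[\bf (P2)] Suppose that each $S_p$ acts trivially on $T_pP/\cV_S(p)$. Then $P/S$ is a manifold, the projection is a submersion with kernel $\cV_S$, and $P_K$ is a principal $\Nor(K)/K$-bundle over an open and closed subset of $P/S$.
\end{itemize}
Since $N$ is normal,
\begin{equation}\label{normal}
\Ad_n\xi-\xi\in\fn\qquad\text{for } n\in N,\ \xi\in\fs .
\end{equation}
It follows that
\begin{equation}\label{normalizer}
\xi_P(p)\in(T_pP)^{N_p}\quad\Longrightarrow\quad \exp(\R\xi)\subset\Nor(N_p).
\end{equation}
Indeed, for $l\in N_p$ the element $\Ad_l\xi-\xi$ lies in $\fs_p\cap\fn=\fn_p$, and averaging gives $\xi\in\fs^{N_p}+\fn_p$.

\paragraph{Three spaces attached to the action.}
For $p\in P$ and $K=S_p$, put
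\begin{align*}
\cA_S(p)&=\{(v,\alpha)\in D(p)^K\mid \alpha\in\cV_S(p)^\circ\},\\
\cG_S(p)&=\{v\mid (v,\alpha)\in\cA_S(p)\text{ for some }\alpha\},\\
\cZ_S(p)&=(\ker D(p)\cap\cV_S(p))^K .
\end{align*}
A solution with constant isotropy group satisfies $(\dot p,\dd H)\in\cA_S$. Note that $\cA_S(p)\subset\cA_N(p)$. Inside the $K$-fixed part of $T_pP\oplus T^*_pP$ we have
\begin{equation}\label{perp}
\cA_S(p)^\perp=D(p)^K+(\cV_S(p)^K\oplus0).
\end{equation}
Hence $\dim\cA_S=\dim(T_pP)^K-\dim\cV_S^K+\dim\cZ_S$. The spaces $\cV_S(p)^K=\fs^K\cdot p$ form a smooth bundle over $P_K$. So if $D$ is smooth, $\cA_S$ is a smooth bundle over any submanifold of $P_K$ on which $\dim\cZ_S$ is locally constant.

\section{Dirac reduction at a level}\label{sec_level}

\subsection{Levels}

\begin{definition}
Let $C\subset P$ be a submanifold and let $S_C\subset S$ be a Lie subgroup that preserves $C$ and acts smoothly on it. We call $C$ a {\bfi cross-section} if, for all $p\in C$, $s\in S$ and $\xi\in\fs$,
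\begin{itemize}
\item[\bf (L1)] $sp\in C$ implies $s\in S_C$, and $\xi_P(p)\in T_pC$ implies $\xi\in\fs_C$.
\end{itemize}
We call it an {\bfi $S$-level} if moreover, for all $p\in C$,
\begin{itemize}
\item[\bf (L2)] $S_p$ acts trivially on $T_pC/\fs_C\cdot p$;
\item[\bf (L3)] $\cG_S(p)\subset T_pC$.
\end{itemize}
A level is {\bfi regular} if $\dim\cZ_S$ is locally constant on it.
\end{definition}

By (L1), $S_p\subset S_C$ and $T_pC\cap\cV_S(p)=\fs_C\cdot p$. Condition (L3) says that $C$ is cut out, to first order, by conservation laws. Each $P_K$, with the group $\Nor(K)$, is a level by (P1) and \eqref{normalizer}. In particular $P$ is a level when the action is free. Further levels are constructed in \S\ref{sec_momentum} and \S\ref{sec_optimal}.

Regularity is the usual constant rank condition of Dirac reduction \citep{BuCaGu2007}. For free actions, the case $\cZ_S=0$ is the one considered by \citet{BrFe2013}.

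\begin{lemma}\label{lem_proper}
If $C$ is a cross-section, then $S_C$ acts properly on $C$.
\end{lemma}

\begin{proof}
Let $p_j\to p$ and $s_jp_j\to p'$ in $C$, with $s_j\in S_C$. After passing to a subsequence, $s_j\to s$ in $S$, and $s\in S_C$ by (L1). Replacing $s_j$ by $s^{-1}s_j$, we may assume $s=e$ and $p'=p$.

Choose a complement $\mathfrak m$ of $\fs_C$ in $\fs$. Write $s_j=\exp(\eta_j)\exp(\xi_j)$ with $\eta_j\in\mathfrak m$ and $\xi_j\in\fs_C$ tending to $0$. By (L1), the map $\Psi:\mathfrak m\times C\to P$, $\Psi(\eta,q)=\exp(\eta)q$, is an immersion at $(0,p)$, hence injective near that point. We have $\Psi(\eta_j,\exp(\xi_j)p_j)=\Psi(0,s_jp_j)$, and both arguments tend to $(0,p)$. So $\eta_j=0$ for large $j$, and $s_j\to e$ in $S_C$.
\end{proof}

\subsection{Reduction and reconstruction}

Let $C$ be a level. By Lemma \ref{lem_proper} and (P2), $M_C=C/S_C$ is a manifold and $\pi_C:C\to M_C$ is a submersion. The set $C_K=C\cap P_K$ is a principal bundle over an open and closed subset of $M_C$. Define $h_C$ by $h_C\circ\pi_C=H|_C$. There are two reduced objects.

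\paragraph{The reduced Pontryagin bundle.}
The quotient by $S_C$ of the spaces $(T_pP)^{S_p}$, $p\in C$, is a smooth vector bundle $E_C\to M_C$. In the same way the spaces $D(p)^{S_p}$ define a Lagrangian family $D_C^{/S}\subset E_C\oplus E_C^*$, which is smooth whenever $D$ is. The differential $\dd H$ defines a section $\dd^{/S}H$ of $E_C^*$. The map $T\pi_C$ defines a map $\rho_C$ to $TM_C$ on the subbundle with fibers $(T_pC)^{S_p}$. For a smooth curve $e(t)\in E_C$ over $x(t)\in M_C$, consider the system
\begin{equation}\label{bundle_system}
(e,\dd^{/S}H(x))\in D_C^{/S}(x),\qquad \rho_C(e)=\dot x .
\end{equation}
By (L3), the first condition puts $e$ in the domain of $\rho_C$. For a free action and $C=P$, this is the kind of reduction used in \citet[Theorem 6.3]{GBYo2015}.

\paragraph{The reduced Lagrangian family.}
Let $D_C(\pi_C(p))$ be the subspace \eqref{linred} for $U=T_pC$ and $f=T_p\pi_C$. By invariance it does not depend on the choice of $p$ in its fiber. This gives a Lagrangian family $D_C$ on $M_C$ and the system
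\begin{equation}\label{reduced_system}
(\dot x,\dd h_C(x))\in D_C(x).
\end{equation}
By (L3), there is a linear map
\[
\phi_C:\cA_S(p)\to D_C(\pi_C(p)),\qquad \phi_C(v,\alpha)=(T\pi_C\,v,\bar\alpha),\quad\text{where } \pi_C^*\bar\alpha=\alpha|_{T_pC}.
\]

\begin{lemma}\label{lem_lift}
The map $\phi_C$ is onto. More precisely, let $K=S_p$ and $(\bar v,\bar\alpha)\in D_C(\pi_C(p))$. Then $\pi_C^*\bar\alpha$ extends to an element $\alpha$ of $(\cV_S(p)^\circ)^K$, and for every such extension there is $v$ with $(v,\alpha)\in\cA_S(p)$ and $T\pi_C\,v=\bar v$.
\end{lemma}

\begin{proof}
The covector $\pi_C^*\bar\alpha$ is $K$-invariant and vanishes on $T_pC\cap\cV_S(p)$. Extend it by zero on $\cV_S(p)$, then to $T_pP$, and average. This gives an extension.

Now let $\alpha$ be any extension as in the statement. By definition of $D_C$ there is $(v_0,\alpha_0)\in D(p)$ with $v_0\in T_pC$, $T\pi_C\,v_0=\bar v$ and $\alpha_0|_{T_pC}=\pi_C^*\bar\alpha$. By averaging we may take it $K$-fixed. The covector $\beta=\alpha_0-\alpha$ is $K$-fixed and vanishes on $T_pC\supset\cG_S(p)$, so $(0,\beta)\in\cA_S(p)^\perp$. By \eqref{perp} there is $w\in\cV_S(p)^K$ with $(w,\beta)\in D(p)$. Put $v=v_0-w$. Then $(v,\alpha)\in\cA_S(p)$, so $v\in T_pC$ by (L3). Therefore $w\in T_pC\cap\cV_S(p)=\ker T\pi_C$, and $T\pi_C\,v=\bar v$.
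\end{proof}

\begin{theorem}\label{thm_level}
Let $C$ be an $S$-level.
\begin{itemize}
\item[\bf (i)] The map $p(t)\mapsto e(t)=[\dot p(t)]$ is a bijection from the solutions in $C$ with constant isotropy group, taken modulo $S_C$, to the solutions of \eqref{bundle_system}.
\item[\bf (ii)] Every solution in $C$ projects to a solution of \eqref{reduced_system}.
\item[\bf (iii)] If $D$ is smooth and $C$ is regular, then $D_C$ is a Dirac structure. Moreover every solution $x(t)$ of \eqref{reduced_system} lifts, on its whole interval of definition, to a solution in $C$ through any given point over $x(t_0)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The curve $[\dot p]$ solves \eqref{bundle_system} by construction. Conversely, let $e(t)$ be a solution, choose $p_0$ over $x(t_0)$, and put $K=S_{p_0}$. Lift $x(t)$ to a smooth curve $q(t)$ in the principal bundle $C_K$, with $q(t_0)=p_0$. Then $e(t)$ is represented by a unique $v(t)\in T_{q(t)}C_K$. Since $\rho_C(e)=\dot x$, we have $v-\dot q=\xi\cdot q$ for a smooth curve $\xi(t)$ in the Lie algebra of the structure group.

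Any other lift in $C_K$ has the form $p=\gamma q$, and it satisfies $[\dot p]=e$ exactly when $\dot\gamma=\gamma\xi$. This equation has a unique solution on the whole interval with $\gamma(t_0)$ the identity. For it, $(\dot p,\dd H(p))=\gamma\cdot(v,\dd H(q))$ lies in $D$.

(ii) This follows from the definition of $D_C$.

(iii) By regularity, $\cA_S$ is a smooth bundle over $C_K$. By Lemma \ref{lem_lift}, the pullback of $D_C$ to $C_K$ is the image of the smooth bundle map $\phi_C$. Its rank is $\dim M_C$, so $D_C$ is smooth.

Given $x(t)$, choose a lift $q(t)$ in $C_K$ as above. The bundle map $(v,\alpha)\mapsto(T\pi_C\,v,\alpha)$ on $\cA_S$ has kernel $\cZ_S\oplus0$, hence locally constant rank. By Lemma \ref{lem_lift} its image contains the smooth curve $(\dot x,\dd H(q))$. So this curve has a smooth preimage $(v(t),\dd H(q(t)))$. Then $e=[v]$ solves \eqref{bundle_system}, and (i) applies.
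\end{proof}

\section{Dirac reduction by stages}\label{sec_stages}

\subsection{The reduction by stages theorem}

\begin{definition}
A {\bfi first stage level} is a cross-section $(B,S_B)$ for the action of $S$ such that $B$, with the group $N_B=N\cap S_B$, is an $N$-level. Its {\bfi residual group} is $R=S_B/N_B$.
\end{definition}

We write $\pi_B:B\to M_B=B/N_B$, $D_B$, $E_B$, $D_B^{/N}$ and $h_B$ for the objects of Section \ref{sec_level} attached to the $N$-level $B$.

\begin{theorem}\label{thm_stages}
Let $S$ act properly on $P$ preserving a Lagrangian family $D$, let $N$ be a closed normal subgroup, and let $B$ be a first stage level.
\begin{itemize}
\item[\bf (i)] The group $R$ acts properly on $M_B$ and preserves $D_B$ and $h_B$. It also acts on $E_B$ and preserves $D_B^{/N}$.
\item[\bf (ii)] If an $S$-level $C$ is a submanifold of $B$, then $\bar C=\pi_B(C)$ is an $R$-level of $(M_B,D_B)$, with group $R_{\bar C}=S_CN_B/N_B$. Every $R$-level arises in this way.
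\item[\bf (iii)] The natural map $C/S_C\to\bar C/R_{\bar C}$ is a diffeomorphism. It carries $D_C$ to $(D_B)_{\bar C}$ and identifies the reduced Hamiltonians.
\item[\bf (iv)] Restrict $E_B$, $D_B^{/N}$ and $\dd^{/N}H$ to $\bar C$, take the vectors fixed by the isotropy groups of $R$, and divide by $R_{\bar C}$. The result is $E_C$, $D_C^{/S}$ and $\dd^{/S}H$, and $\rho_C$ is induced by $T\pi_{\bar C}\circ\rho_B$.
\item[\bf (v)] If $D$ is smooth and $B$ is a regular $N$-level, then $C$ is regular if and only if $\bar C$ is regular.
\end{itemize}
\end{theorem}

\begin{proof}
For $p\in B$ we write $x=\pi_B(p)$, $K=S_p$ and $L=N_p=K\cap N$.

\emph{Step 1: proof of (i).} The group $S_B$ preserves $B$, $D$ and $H$, and it normalizes $N_B$. It therefore acts on all the reduced objects, with $N_B$ acting trivially. Suppose that $x_j$ and $[s_j]x_j$ converge in $M_B$. We can choose lifts $p_j$ of $x_j$ and elements $n_j\in N_B$ such that $p_j$ and $n_js_jp_j$ converge in $B$. By Lemma \ref{lem_proper}, $n_js_j$ has a convergent subsequence in $S_B$. So $R$ acts properly. Its isotropy group at $x$ is $R_x=KN_B/N_B\cong K/L$.

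\emph{Step 2: $\phi_B$ maps $\cA_S(p)$ onto $\cA_R(x)$.} Here $\cA_R$ is formed with $D_B$. The map $\phi_B$ is defined on $\cA_N(p)\supset\cA_S(p)$ and is $K$-equivariant, so it sends $\cA_S(p)$ into $\cA_R(x)$.

Let $(\bar v,\bar\alpha)\in\cA_R(x)$. The covector $\pi_B^*\bar\alpha$ is $K$-invariant and vanishes on $\fs_B\cdot p$. This space equals $T_pB\cap\cV_S(p)$, because $B$ is a cross-section for $S$. So $\pi_B^*\bar\alpha$ extends to some $\alpha\in(\cV_S(p)^\circ)^K$. In particular $\alpha\in(\cV_N(p)^\circ)^L$. Lemma \ref{lem_lift}, applied to $N$, gives $v\in T_pB$ with $(v,\alpha)\in D(p)$ and $T\pi_B\,v=\bar v$. Since $\alpha$ and $\bar v$ are $K$-fixed, the $K$-average of $v$ has the same properties. This proves the claim. As a consequence,
\begin{equation}\label{velocities}
\cG_S(p)\subset T_pB,\qquad T\pi_B(\cG_S(p))=\cG_R(x).
\end{equation}

\emph{Step 3: proof of (ii).} By (L1) for $B$, $S_C$ is a Lie subgroup of $S_B$. Put $N_C=N\cap S_C$. The group $L$ acts trivially on $T_pC/\fs_C\cdot p$ by (L2), and on $\fs_C\cdot p/\fn_C\cdot p$ by \eqref{normal}. Being compact, it acts trivially on $T_pC/\fn_C\cdot p$. By Lemma \ref{lem_proper} and (P2), $C/N_C$ is a manifold. By the two halves of (L1) for $C$, the map $C/N_C\to M_B$ is injective and is an immersion. This makes $\bar C$ a submanifold, on which $R_{\bar C}\cong S_C/N_C$ acts smoothly.

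We check (L1) for $\bar C$. Let $p\in C$. If $s\in S_B$ and $[s]x\in\bar C$, then $nsp\in C$ for some $n\in N_B$, so $ns\in S_C$. If $\xi\in\fs_B$ and its generator at $x$ is tangent to $\bar C$, then $(\xi+\eta)_P(p)\in T_pC$ for some $\eta\in\fn_B$, so $\xi+\eta\in\fs_C$. Condition (L2) follows from the $K$-equivariant isomorphism
\begin{equation}\label{normal_spaces}
T_pC/\fs_C\cdot p\;\cong\;T_x\bar C/\fr_{\bar C}\cdot x,
\end{equation}
and (L3) follows from \eqref{velocities}.

Conversely, let $(Y,R_Y)$ be an $R$-level. Let $C=\pi_B^{-1}(Y)$ and let $S_C$ be the preimage of $R_Y$ in $S_B$, both with their fiber product manifold structures. Then (L1) for $C$ follows by applying (L1) first to $B$ and then to $Y$. Conditions (L2) and (L3) follow again from \eqref{normal_spaces} and \eqref{velocities}. Clearly $\bar C=Y$.

\emph{Step 4: proof of (iii) and (iv).} The maps $\pi_C$ and $\pi_{\bar C}\circ\pi_B|_C$ are surjective submersions with the same fibers. This gives the diffeomorphism, which identifies the reduced Hamiltonians. Under it, $\phi_C=\phi_{\bar C}\circ\phi_B$ on $\cA_S(p)$. By Lemma \ref{lem_lift} and Step 2,
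\[
D_C=\phi_C(\cA_S(p))=\phi_{\bar C}(\cA_R(x))=(D_B)_{\bar C}.
\]
Part (iv) follows from the same factorization of $\pi_C$ and the identity $(W^L)^{K/L}=W^K$, applied to $W=T_pP$, $T_p^*P$ and $D(p)$.

\emph{Step 5: proof of (v).} The map $T\pi_B$ gives an exact sequence
\[
0\to\cZ_N(p)^K\to\cZ_S(p)\to\cZ_R(x)\to0 .
\]
Indeed, $\cZ_S(p)\subset T_pB\cap\cV_S(p)=\fs_B\cdot p$ by \eqref{velocities}, so the second map is defined, and its kernel is $\cZ_N(p)^K$. It is onto by Step 2 with the choice $\alpha=0$. Since $B$ is regular, $\cZ_N$ is a smooth bundle over $C_K$, and its $K$-fixed part has locally constant rank. Hence $\dim\cZ_S$ is locally constant on $C_K$ if and only if $\dim\cZ_R\circ\pi_B$ is. Both functions descend to $M_C$, which is covered by the open images of the $C_K$.
\end{proof}

The triple $(M_B,D_B,R)$ satisfies our standing assumptions, so the theorem can be applied repeatedly.

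\subsection{Momentum reduction by stages}\label{sec_momentum}

Let $\fh\subset\fs$ be an $\Ad_S$-invariant subspace. A {\bfi momentum map} for $\fh$ is an equivariant map $J:P\to\fh^*$ such that
\[
(\xi_P,\dd J_\xi)\in D\qquad\text{for all }\xi\in\fh .
\]
Pairing this element with $(v,\alpha)\in\cA_S$ gives $\cG_S\subset\ker TJ$. Put $\fh_N=\fh\cap\fn$, and let $J_N$ be the restriction of $J$ to $\fh_N$.

Fix a point of $P$ with momentum $\mu$ and isotropy group $K$. Put $\nu=\mu|_{\fh_N}$, $L=K\cap N$, and
\begin{equation}\label{momentum_levels}
\begin{aligned}
C&=\{p\mid J(p)=\mu,\ S_p=K\},& S_C&=S_\mu\cap\Nor(K),\\
B&=\{p\mid J_N(p)=\nu,\ N_p=L\},& S_B&=S_\nu\cap\Nor(L).
\end{aligned}
\end{equation}
We call these sets {\bfi clean} if they are embedded submanifolds with tangent spaces $(\ker T_pJ)^K$ and $(\ker T_pJ_N)^L$. In that case $C$ is an $S$-level and $B$ is a first stage level containing it: (L1) follows from equivariance and \eqref{normalizer}, (L2) is immediate, and (L3) was just noted.

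The sets \eqref{momentum_levels} are clean for all $\mu$ and $K$ if
\begin{equation}\label{bifurcation}
\dd J_\xi(p)=0\iff\xi_P(p)=0\qquad\text{for all }\xi\in\fh,\ p\in P.
\end{equation}
Indeed, at $p\in P_K$, $\dd J_\xi$ agrees on $(T_pP)^K$ with $\dd J_{\xi'}$, where $\xi'$ is the $K$-average of $\xi$. The covector $\dd J_{\xi'}(p)$ is $K$-fixed, so it vanishes on $(T_pP)^K$ exactly when $\xi'$ lies in the Lie algebra of $K$. Thus $J|_{P_K}$ has constant rank. The same argument applies to $J_N$.

\paragraph{The second stage momentum map.}
When $\fn\not\subset\fh$, a function $J_\xi$ with $\xi\in\fh\cap\fs_B$ may fail to descend to $M_B$, even locally. The appropriate subspace is
\[
\fh'=\{\xi\in\fh\cap\fs_B\mid\langle\nu,[\eta,\xi]\rangle=0\text{ for all }\eta\in\fn_B\}.
\]
Let $\bar\fh=\fh'/(\fh'\cap\fn)\subset\fr$. The map $J$ sends $B$ into the affine space $\mathcal E=\{\sigma\in\fh^*\mid\sigma|_{\fh_N}=\nu\}$.

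For $\fh=\fs$ and $L$ trivial, the next lemma is that of \citet{Pu1978}. We adapt his argument to partial momentum maps and nontrivial isotropy. We write $N_B^0$ for the identity component of $N_B$.

\begin{lemma}\label{lem_puk}
The group $N_B$ acts on $\mathcal E$ by translations, $n\sigma=\sigma+c(n)$. The map $c:N_B\to\fh^*$ is a homomorphism, and $c(N_B^0)=(\fh'+\fh_N)^\circ$.
\end{lemma}

\begin{proof}
By \eqref{normal}, $\langle n\sigma-\sigma,\xi\rangle=\langle\nu,\Ad_{n^{-1}}\xi-\xi\rangle$, which does not depend on $\sigma$. So $N_B$ acts by translations and $c$ is a homomorphism. Then $c(N_B^0)$ is the linear subspace $T_ec(\fn_B)$, whose annihilator is
\[
\fh_1=\{\xi\in\fh\mid\langle\nu,[\fn_B,\xi]\rangle=0\}.
\]
This space contains $\fh'$, and it contains $\fh_N$ because $N_B$ fixes $\nu$. We must show $\fh_1\subset\fh'+\fh_N$.

Let $\xi\in\fh_1$. By \eqref{normal}, $\xi$ differs from its $L$-average by an element of $\fh_N$, so we may assume $\xi\in\fh^L$. For $\zeta\in\fh^L$, the linear form $\omega(\zeta,\cdot)=\langle\nu,[\zeta,\cdot\,]\rangle$ on $\fh_N$ is $L$-invariant. If it vanishes on $\fh_N^L$, it therefore vanishes on $\fh_N$, and $\zeta\in\fs_\nu\cap\fs^L\subset\fs_B$.

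In particular, the kernel of the skew form $\omega$ on $\fh_N^L$ lies in $\fn_B$. Since $\xi\in\fh_1$, the form $\omega(\xi,\cdot)$ vanishes on this kernel. So there is $\zeta\in\fh_N^L$ with $\omega(\xi-\zeta,\cdot)=0$ on $\fh_N^L$. By the previous paragraph, $\xi-\zeta\in\fs_B\cap\fh_1=\fh'$.
\end{proof}

By the lemma, $\sigma\mapsto(\sigma-\mu)|_{\fh'}$ identifies $\mathcal E/N_B^0$ with $\bar\fh^*$. It identifies $\mathcal E/N_B$ with $\bar\fh^*/\Lambda$, where $\Lambda=c(N_B)|_{\fh'}$. The group $\Lambda$ is a quotient of $N_B/N_B^0$. It is therefore countable, and it is zero if $N_B$ has finitely many components. Define
\[
\bar J:M_B\to\bar\fh^*/\Lambda,\qquad \bar J(\pi_B(p))=(J(p)-\mu)|_{\fh'}\mod\Lambda .
\]
For $\xi\in\fh'$, the elements of $N_B$ change $J_\xi|_B$ by constants, and those of $N_B^0$ preserve it. So $\dd J_\xi|_B$ descends to a closed one-form on $M_B$, which we denote by $\dd\bar J_\xi$.

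\begin{theorem}\label{thm_momentum}
Suppose that the sets \eqref{momentum_levels} are clean, so that Theorem \ref{thm_stages} applies to them.
\begin{itemize}
\item[\bf (i)] The map $\bar J$ is equivariant for an affine action of $R$, and $(\xi_{M_B},\dd\bar J_\xi)\in D_B$ for $\xi\in\bar\fh$.
\item[\bf (ii)] We have $\bar J^{-1}(0)=\pi_B(B\cap J^{-1}(\mu))$, and the stabilizer of $0$ is $R_0=(S_\mu\cap S_B)N_B/N_B$.
\item[\bf (iii)] The level $\bar C$ is a union of path components of $\bar J^{-1}(0)\cap(M_B)_{\bar K}$, where $\bar K=KN_B/N_B$. Every such component, for any isotropy group of $R$, is contained in the set $\bar C$ of some $K$.
\item[\bf (iv)] If $S$ acts freely, then $\bar J^{-1}(0)/R_0$ and $J^{-1}(\mu)/S_\mu$ are isomorphic, together with their reduced Lagrangian families and Hamiltonians.
\end{itemize}
\end{theorem}

\begin{proof}
The group $S_B$ acts affinely on $\mathcal E$ and normalizes $N_B$. So $R$ acts on $\mathcal E/N_B$, and $\bar J$ is equivariant. For $\xi\in\fh'$, the vector field $\xi_P$ is tangent to $B$, so the rest of (i) follows from the definition of $D_B$.

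By Lemma \ref{lem_puk}, $\bar J(\pi_B(p))=0$ if and only if $J(p)\in N_B\mu$. Likewise $[s]$ fixes $0$ if and only if $s\mu\in N_B\mu$. This proves (ii). For a free action, (ii) says that $\bar C=\bar J^{-1}(0)$ and $R_{\bar C}=R_0$, so (iv) follows from Theorem \ref{thm_stages}.

We prove (iii). Put $B_K=B\cap P_K$. The map $\pi_B:B_K\to(M_B)_{\bar K}$ is a submersion, by (P1) and the exactness of taking fixed vectors. The same holds for each isotropy group $K'$ with $K'N_B=KN_B$. The resulting open images cover $(M_B)_{\bar K}$, and any two are equal or disjoint. So $\pi_B(B_K)$ is open and closed in $(M_B)_{\bar K}$.

Let $x(t)$ be a path in $\bar J^{-1}(0)\cap(M_B)_{\bar K}$ starting in $\bar C$. Near each time it has a continuous lift $q(t)\in B_K$. The path $J(q(t))$ lies in $\mu+c(N_B)$, a countable union of translates of the subspace $c(N_B^0)$, so it stays in one translate. The difference $J(q(t))-J(q(t'))$ is also $K$-fixed. By averaging, it equals $c(\exp\eta)$ for some $\eta\in\fn_B^K$. Then $\exp(-\eta)q(t)$ has the same momentum and the same isotropy group as $q(t')$. Hence, for $n\in N_B$, $nq(t')\in C$ implies $n\exp(-\eta)q(t)\in C$. Membership of $x(t)$ in $\bar C$ is thus locally constant, and the path stays in $\bar C$. The last sentence of (iii) follows from this and (ii).
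\end{proof}

\subsection{Optimal reduction by stages}\label{sec_optimal}

Assume now that $D$ is smooth. We call the action of $S$ {\bfi regular} if $\dim\cZ_S$ is locally constant on each $P_K$. Every $S$-level is then regular. This is the case, for instance, if $\ker D=0$.

For a regular action, $\cA_S$ is a smooth bundle over each $P_K$. We call the vector field parts of its local sections \emph{generators}. For nonintegrable $D$ they need not span an integrable distribution, so we use their orbits. Let $O_S(p)$ be the set of points reached from $p$ by composing flows of generators. By the orbit theorem \citep{Su1973,St1974}, $O_S(p)$ is a connected submanifold to which the generators are tangent. It is initial: a smooth map into $P$ with values in $O_S(p)$ is smooth into $O_S(p)$. We call it the {\bfi optimal level} through $p$. For a Poisson structure, $\cG_S$ is the characteristic distribution of \citet{Or2002}, and the $O_S(p)$ are the level sets of his optimal momentum map.

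Call a smooth curve in some $P_K$ \emph{$S$-admissible} if $(\dot p,\alpha)\in\cA_S$ for a smooth curve $\alpha(t)$. In a local frame of $\cA_S$, such a curve solves $\dot p=\sum c_i(t)X_i(p)$ with generators $X_i$. This equation can also be solved on the orbit, so by uniqueness the curve stays in one optimal level. Thus $O_S(p)$ is the set of points joined to $p$ by piecewise admissible curves. In particular it contains every solution with constant isotropy group that meets it, for every invariant Hamiltonian.

\begin{theorem}\label{thm_optimal}
Let $D$ be a Dirac structure and let the actions of $S$ and $N$ be regular. For $p\in P$, put $C=O_S(p)$ and $B=O_N(p)$, and let $S_C$ and $S_B$ be their stabilizers in $S$.
\begin{itemize}
\item[\bf (i)] $C$ is a regular $S$-level, and $B$ is a regular first stage level containing $C$.
\item[\bf (ii)] $D_B$ is a Dirac structure, and the action of $R$ on $(M_B,D_B)$ is regular.
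\item[\bf (iii)] $\pi_B(O_S(p))=O_R(\pi_B(p))$. Consequently optimal reduction by $N$, followed by optimal reduction by $R$, gives the same Dirac dynamical system as optimal reduction by $S$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The group $S$ preserves $\cA_N$, so it permutes the optimal levels of $N$. This gives the first half of (L1) for $B$. Conditions (L2) and (L3) for $N$ hold because $N_q=N_p$ for $q\in B$ and because the generators are tangent to $B$.

Suppose that $\xi_P(q)\in T_qB$ at one point $q\in B$. By \eqref{normalizer}, $\psi_\epsilon=\exp(\epsilon\xi)$ preserves the manifold of points with $N$-isotropy group $N_p$. Let $F_t$ be the flow of a generator for $N$ on this manifold. The curve $\epsilon\mapsto\psi_\epsilon F_t\psi_{-\epsilon}(q)$ lies in $B$, since $\psi_\epsilon$ permutes the optimal levels. Differentiating at $\epsilon=0$ gives
\[
\xi_P(F_tq)-TF_t\,\xi_P(q)\in T_{F_tq}B .
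\]
As $TF_t$ preserves $TB$, we get $\xi_P(F_tq)\in TB$. So $\xi_P$ is tangent to $B$ everywhere. Then $\psi_\epsilon B$ meets $B$ for small $\epsilon$, and hence $\psi_\epsilon B=B$ for all $\epsilon$.

It follows that $S_B$ is a Lie subgroup whose Lie algebra is $\{\xi\mid\xi_P\text{ is tangent to }B\}$, and that the second half of (L1) holds. It acts smoothly because $B$ is initial. It is second countable because it acts properly on $B$; the proof of Lemma \ref{lem_proper} does not use countability. Thus $B$ is a first stage level. Taking $N=S$ shows that $C$ is an $S$-level. Finally $C\subset B$, because $S$-admissible curves are $N$-admissible.

(ii) $D_B$ is smooth by Theorem \ref{thm_level}. Each isotropy manifold $(M_B)_{\bar K}$ is an $R$-level. By Theorem \ref{thm_stages}(ii) it is the image of an $S$-level, which is regular. So it is regular by Theorem \ref{thm_stages}(v).

(iii) By Step 2 in the proof of Theorem \ref{thm_stages}, $S$-admissible curves in $B$ project to $R$-admissible curves. Hence $\bar C\subset O_R(\pi_B(p))$.

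For the converse, consider the sets $\pi_B(O_S(q))$ with $q\in B$. They partition $M_B$, because $N_B$ permutes the $O_S(q)$. Each lies in one isotropy manifold of $R$, and each is an $R$-level by Theorem \ref{thm_stages}(ii). By (L3), every generator for $R$ is tangent to each of them. By uniqueness of integral curves, the set of times that an integral curve spends in a given part is open. So the curve stays in one part, and $O_R(\pi_B(p))\subset\bar C$.

The two manifold structures on this set agree, because the identity $\bar C\to O_R(\pi_B(p))$ is a bijective immersion of second countable manifolds. The two groups agree by (L1). Now apply Theorem \ref{thm_stages}(iii).
\end{proof}

\begin{remark}[\textbf{Properness}]
\citet{Or2002} assumes that the stabilizer of an optimal level acts properly on it, and states in his Remark 3.4 that this is not inherited from the action of $S$. Lemma \ref{lem_proper} shows that it is inherited when the level and its stabilizer both carry their manifold topologies, which is what the quotient construction needs. These topologies can be strictly finer than the induced ones.
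\end{remark}

\section{Nonholonomic systems with advected parameters}\label{sec_mech}

\subsection{The Dirac structure}

Let $S$ act properly on a configuration manifold $Q$, and let it act smoothly on a manifold $A$ of parameters. Put $P=Z\times A$, where $Z=T^*Q$ on the Hamiltonian side and $Z=TQ\oplus T^*Q$ on the Lagrangian side. Let $\tau:P\to Q$ be the projection, and let $\Omega$ be the pullback to $P$ of the canonical symplectic form.

A \emph{constraint} is an $S$-invariant subbundle $\Delta\subset\tau^*TQ$. It may depend on the momentum and on the parameter $a_0\in A$. Define
\begin{equation}\label{mech_Dirac}
\cC=\{w\in TP\mid T\tau\,w\in\Delta,\ \dot a_0=0\},\qquad D=D(\Omega,\cC).
\end{equation}
In coordinates, $(w,\alpha)\in D$ means
\begin{equation}\label{mech_local}
\dot q=\alpha_p\in\Delta,\qquad \dot p+\alpha_q\in\Delta^\circ,\qquad\dot a_0=0,
\end{equation}
together with $\alpha_v=0$ on the Lagrangian side. These are the Hamilton-d'Alembert equations. For $H=\langle p,v\rangle-\mathcal L(q,v,a_0)$ they are the implicit Lagrange-d'Alembert equations of the Lagrangian $\mathcal L$, which may be degenerate. This way of writing them is that of \citet{CeEtFe2014}.

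We consider two classes of systems.
\begin{itemize}
\item[\bf (I)] $S$ acts freely on $Q$, while $\Delta$ and the invariant function $H$ or $\mathcal L$ are arbitrary.
\item[\bf (II)] The action on $Q$ is any proper action, $\Delta$ depends only on $(q,a_0)$, and $H$ is a positive definite kinetic energy plus a potential. Here we replace $P$ by the constraint manifold $\mathcal M=\{\partial H/\partial p\in\Delta\}$, and $\cC$ by $\cC\cap T\mathcal M$.
\end{itemize}
In class (II), we apply the theorem of \citet{BaSn1993} for each value of $a_0$. It states that $\cC\cap T\mathcal M$ is a subbundle on which $\Omega$ is nondegenerate, and that the motions are the solutions of the resulting Hamilton-Dirac system. They are the integral curves of an invariant vector field, so their isotropy groups are constant.

Call an $\Ad_S$-invariant subspace $\fh\subset\fs$ \emph{horizontal} if $\xi_Q\in\Delta$ and $\xi_A=0$ for all $\xi\in\fh$.

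\begin{theorem}\label{thm_mechanics}
For systems of class (I) or (II), the action of every closed normal subgroup is regular. For every horizontal $\fh$, the formula $J_\xi=\langle p,\xi_Q(q)\rangle$ defines a momentum map satisfying \eqref{bifurcation}.

Therefore Theorems \ref{thm_stages}, \ref{thm_momentum} and \ref{thm_optimal} apply to every closed normal subgroup and every momentum value. All the reduced families are smooth Dirac structures, and all reduced solutions can be reconstructed.
\end{theorem}

\begin{proof}
The action on $P$ is proper because $\tau$ is equivariant. In class (I), \eqref{mech_local} gives $\ker D\subset\ker T\tau$, while $T\tau$ is injective on $\cV_S$. In class (II), $\ker D=0$. In both cases $\ker D\cap\cV_S=0$, which gives regularity for $S$ and its subgroups.

For $\xi\in\fh$ we have $\xi_P\in\cC$ and $\dd J_\xi=\mathbf i_{\xi_P}\Omega$. So $J$ is a momentum map, and $\dd J_\xi$ vanishes wherever $\xi_P$ does. Conversely, if $\dd J_\xi$ vanishes at a point, then $\xi_P\in\ker D\cap\cV_S=0$ there. The last assertion follows from Theorem \ref{thm_level}(iii).
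\end{proof}

\subsection{The reduced equations}

Consider class (I) with $Z=T^*Q$, and a local trivialization $Q=X\times S$. Coordinates on $P/S$ are $(x,y)\in T^*X$, $\mu=s^{-1}p_s\in\fs^*$ and $a=s^{-1}a_0\in A$. Let $\fd\subset T_xX\times\fs$ be the constraint at $s=e$. For $w\in T_a^*A$, define $w\diamond a\in\fs^*$ by $\langle w\diamond a,\zeta\rangle=-\langle w,\zeta_A(a)\rangle$.

\begin{proposition}\label{prop_equations}
The reduced Dirac structure on $P/S$ consists of the pairs $((\dot x,\dot y,\dot\mu,\dot a),(\alpha,u,\xi,w))$ such that
\begin{equation}\label{reduced_equations}
\dot x=u,\quad (u,\xi)\in\fd,\quad
(\dot y+\alpha,\ \dot\mu-\ad^*_\xi\mu+w\diamond a)\in\fd^\circ,\quad
\dot a+\xi_A(a)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Work at $s=e$. Take two vectors with $\dot a_0=0$ and components $(\dot x,\dot y,\eta,\dot\mu)$ and $(\delta x,\delta y,\zeta,\delta\mu)$. The form $\Omega$ takes on them the value
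\[
\langle\delta y,\dot x\rangle-\langle\dot y,\delta x\rangle+\langle\delta\mu,\eta\rangle-\langle\dot\mu,\zeta\rangle+\langle\mu,[\eta,\zeta]\rangle .
\]
The second vector has $\delta a=-\zeta_A(a)$. So the pullback of $(\alpha,u,\xi,w)$ takes on it the value
\[
\langle\alpha,\delta x\rangle+\langle\delta y,u\rangle+\langle\delta\mu,\xi\rangle+\langle w\diamond a,\zeta\rangle .
\]
These agree for all $\delta y$, $\delta\mu$ and $(\delta x,\zeta)\in\fd$ exactly when $\dot x=u$, $\eta=\xi$ and the third condition holds. The first vector lies in $\cC$ exactly when $(\dot x,\eta)\in\fd$, and it has $\dot a=-\eta_A(a)$.
\end{proof}

The reduced equations of motion are \eqref{reduced_equations} with $(\alpha,u,\xi,w)=\dd h$. The advection equation is thus part of the Dirac structure.

On the Lagrangian side, $P/S$ has additional coordinates $(v_X,v_S)$, the trivialized velocity, and the same computation adds that the covector has no component along them. With $h=\langle y,v_X\rangle+\langle\mu,v_S\rangle-\ell(x,v_X,v_S,a)$ we obtain
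\begin{gather*}
y=\frac{\partial\ell}{\partial v_X},\qquad\mu=\frac{\partial\ell}{\partial v_S},\qquad(\dot x,\xi)=(v_X,v_S)\in\fd,\\
\Big(\dot y-\frac{\partial\ell}{\partial x},\ \dot\mu-\ad^*_\xi\mu-\frac{\partial\ell}{\partial a}\diamond a\Big)\in\fd^\circ,\qquad\dot a+\xi_A(a)=0 .
\end{gather*}
For $X$ a point, these are the Euler-Poincar\'e-Suslov equations of \citet[\S4.4]{GBYo2015}, where the advection equation is imposed separately.

\subsection{Group extensions and semidirect products}

Stay in class (I), with $Z=T^*Q$ and $A$ a point. Suppose that $\fn$ is horizontal and take $B=J_N^{-1}(\nu)$. Then $M_B$ is the Marsden-Weinstein reduced space, with symplectic form $\Omega_\nu$, and
\begin{equation}\label{first_stage}
D_B=D\big(\Omega_\nu,\ T\pi_B(\cC\cap TB)\big).
\end{equation}
Indeed, the left side is contained in the right side by the definitions, and both are Lagrangian.

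Suppose moreover that $N$ fixes $\nu$, and that along $B$ the constraint is the preimage of a distribution $\Delta^\nu$ on $Q/N$. By the theorem of \citet{Ku1981}, a principal connection identifies $M_B$ with $T^*(Q/N)$, over $Q/N$. Under this identification $\Omega_\nu$ is the canonical form minus the pullback of the $\nu$-component of the curvature. So $D_B$ is the Dirac structure induced by $\Delta^\nu$ and this magnetic symplectic form. The extension need not split and $N$ need not be abelian.

\begin{remark}[\textbf{Recovering the semidirect product case}]
Take $Q=S=G\,\circledS\,V$, $N=V$, and the constraint $\Delta_G^{a_0}(g)\times V$ at the point $(g,p,u,a_0)\in T^*S$.

For $B=C=T^*S$, Theorem \ref{thm_stages}(iv) is the two stage reduction in Theorem 6.3 of \citet{GBYo2015}. Here $M_B=T^*G\times V^*$, and $D_B$ is \eqref{mech_Dirac} for the configuration manifold $G$ and $A=V^*$. Proposition \ref{prop_equations} then gives the equations of that theorem.

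For $B=J_V^{-1}(a_0)$, the connection $\dd u$ is flat, and \eqref{first_stage} is their Theorem 6.4.
\end{remark}

\section{Examples}\label{sec_examples}

\subsection{A nonlinear advected parameter}

Let $Q=S=SL(3,\R)$, and let $A=\R P^2$ describe an advected direction. Every equivariant map from $A$ to a finite dimensional representation is constant. Indeed its image is bounded, a unipotent operator fixes any vector with bounded orbit, and unipotent elements generate $S$. So $A$ is not an invariant subset of any $V^*$. Theorem \ref{thm_mechanics} and Proposition \ref{prop_equations} apply nevertheless, for any smooth family of constraints $\fd(a)\subset\mathfrak{sl}(3,\R)$.

\subsection{The Heisenberg group}

Let $S$ be the simply connected Heisenberg group, with $[e_1,e_2]=e_3$. Let $\fh=\operatorname{span}(e_2,e_3)$ be horizontal for a system of class (I), and suppose $\mu(e_3)\neq0$.

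For $N=\exp(\R e_1+\R e_3)$ we have $S_B=S$ but $\fh'=\R e_3$. The conserved quantity $J_{e_2}$ does not descend to $M_B$, and the second stage is a plain quotient.

For $N=\exp(\mathbb Ze_1+\R e_3)$ we have $\fh'=\fh$ and $\Lambda=\mu(e_3)\mathbb Z$. The second stage momentum map is then circle valued. So both $\fh'$ and $\Lambda$ are needed in Theorem \ref{thm_momentum}.

\subsection{An axially symmetric rolling ball}

A ball with an axially symmetric mass distribution, rolling on a horizontal plane, is a system of class (II). Here $Q=SO(3)\times\R^2$ and $S=SE(2)\times SO(2)$. The action is not free at the configurations with vertical axis.

The subgroup $N=SE(2)$ acts freely. With $B=\mathcal M$ we get $M_B=S^2\times\R^3$, whose coordinates are the vertical direction and the angular velocity in the body frame. The residual group $R=SO(2)$ rotates both factors. Theorem \ref{thm_stages} applies to the open set where $R$ acts freely, and also to the two lines of fixed points. On those lines the reduced Dirac structure has zero kernel by Lemma \ref{lem_lift}. In dimension one this forces $\dot x=0$, and we recover the steady upright rotations.

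\subsection{The hypotheses cannot be omitted}\label{sec_sharp}

\paragraph{Smoothness and reconstruction.}
Let $S=\R^2$ translate $(\theta_1,\theta_2)$ in $P=\R^4$, and let $D$ be the graph of
\[
\omega=\dd x\wedge\dd y+x\,\dd x\wedge\dd\theta_1+x^2\,\dd\theta_1\wedge\dd\theta_2 .
\]
Then
\[
\mathbf i_v\omega=-(\dot y+x\dot\theta_1)\,\dd x+\dot x\,\dd y+x(\dot x-x\dot\theta_2)\,\dd\theta_1+x^2\dot\theta_1\,\dd\theta_2 .
\]
Take $B=C=P$, and let $N$ translate $\theta_1$. Neither level is regular.

The velocities in $D_B$ form the plane $\dot x=x\dot\theta_2$ when $x\ne0$, and the whole three dimensional tangent space when $x=0$. The rank of the projection of a continuous subbundle cannot jump upwards at a limit point. So $D_B$ is not continuous.

For the full group, the conditions at $x\ne0$ are $\dot\theta_1=0$ and $\dot\theta_2=\dot x/x$, and there is no condition at $x=0$. Hence $D_C$ is the graph of $\dd x\wedge\dd y$ on all of $\R^2$. For $H=y$, the curve $(x,y)=(t,0)$ solves the reduced system. It has no lift across $t=0$, since a lift would satisfy $\dot\theta_2=1/t$.

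Thus both conclusions of Theorem \ref{thm_level}(iii) fail without regularity, and reconstruction can fail even when the reduced space is symplectic. Theorem \ref{thm_stages}(i)--(iv) and Theorem \ref{thm_level}(i) remain valid in this example.

\paragraph{Existence of levels.}
Let $S=\R$ translate $\theta$ in $P=\R^3$, and let $D$ be the graph of the closed form $\dd\theta\wedge\dd(xy)$. The action is free and proper, with momentum map $J=xy$. The set accessible from the origin by admissible curves is $J^{-1}(0)$, and its quotient by $S$ is the union of two crossing lines. Since $\cG_S(0)=T_0P$, no level through the origin is contained in $J^{-1}(0)$. So cleanness cannot be removed from Theorem \ref{thm_momentum}, nor regularity from Theorem \ref{thm_optimal}, even for integrable Dirac structures.

\end{document}
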